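\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\PP{\mathbb P}
\def\GG{\mathbb G}
\def\Split{\mathrm{Split}}
\def\ord{\mathrm{ord}}
\def\per{\mathrm{per}}
\def\bm{\mathbf m}
\def\cH{\mathcal H}
\def\cO{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Completely decomposable polynomials on the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote} Abstract: The variety $\Split_d(\PP^n)$ of products of $d$ linear forms and the Grassmannian $\GG(n-1,n+d-1)$ lie naturally in one projective space. Arrondo and Bernardi studied their intersection for $d\le3$. We describe it for all $n$ and $d$. It has one component of dimension $n+d-1$, and all the others have dimension $n+1$. The latter correspond to the partitions of $d$ with at least three and at most $n+1$ parts, and to finitely many arrangements of lines in the plane, which do not depend on $n$. Every noncyclic finite subgroup of $PGL_2$ gives such an arrangement, and every other one has at least $2d/3+2$ distinct lines. We list all the arrangements for $d\le7$. For $d=3$ we find a component that is missing from the earlier description.
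\end{quote}

\section*{Introduction}

A classical way of turning a symmetric polynomial into a skew-symmetric one is to multiply it by the Vandermonde determinant. If $S_m$ is the space of binary forms of degree $m$, this gives the Wronskian isomorphism $\mathrm{Sym}^dS_n\cong\bigwedge^dS_{n+d-1}$ (see \cite{AC}, \cite{MW}). Each side has its own decomposable tensors, parametrized by $\Split_d(\PP^n)$ and by $\GG(n-1,n+d-1)$. Both varieties have dimension $nd$, and one would like to know which tensors are decomposable in both senses.

This problem is due to Arrondo and Bernardi \cite{AB}. Recall that the common ambient space contains the Veronese variety as the set of $n$-secant spaces to a rational normal curve $\Sigma\subset\PP^{n+d-1}$. They show that the intersection always contains the variety $X_{n+d-1}$ of $(n-1)$-secant spaces, and they compute it for $d=2$. Their main result, \cite[Theorem 5.4]{AB}, states that for $d=3$ it is the union of $X_{n+2}$ and one further variety, of dimension $n+1$. We are not aware of any description for $d\ge4$.

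The problem can also be phrased in terms of permanents: for which functions $L_1,\dots,L_d$ is $\prod_{i<j}(t_j-t_i)\,\per(L_i(t_j))$ a determinant $\det(f_i(t_j))$? One answer is Borchardt's identity (\cite{Bo}, see also \cite{CL})
$$\det\Big(\frac1{t_j-y_i}\Big)\,\per\Big(\frac1{t_j-y_i}\Big)=\det\Big(\frac1{(t_j-y_i)^2}\Big),$$
together with its limits when some of the $y_i$ coincide (used for instance in \cite{An}). The second variety of \cite{AB} turns out to be its $3\times3$ case.

The goal of this paper is to treat every degree. We prove (Theorem \ref{main}) that, for $n\ge2$ and $d\ge3$, the irreducible components of $\Split_d(\PP^n)\cap\GG(n-1,n+d-1)$ are:
\begin{itemize}
\item the variety $X_{n+d-1}$;
\item one component of dimension $n+1$ for each partition of $d$ with at least $3$ and at most $n+1$ parts, coming from Borchardt's identity;
\item one component of dimension $n+1$ for each of finitely many $PGL_2$-orbits of ternary forms of degree $d$, which we call \emph{exceptional}.
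\end{itemize}
In particular, the polynomials of the intersection that depend on at least four variables are completely classified, and this is a converse to Borchardt's identity (Corollary \ref{converse}).

Each noncyclic subgroup $G\subset PGL_2$ of order $d+1$ gives an exceptional form, and these are the only ones with fewer than $2d/3+2$ distinct factors. The bound is sharp, as a sextic with icosahedral symmetry shows. Klein's four-group gives an exceptional cubic, so that \cite[Theorem 5.4]{AB} has to be corrected: there are three components for $d=3$. We expect that there are no other exceptional forms (Conjecture \ref{conj}). We prove this for $d\le7$; for $d\ge8$ we leave it open.

In section \ref{prelim} we show that differentiating along the rational normal curve preserves the Grassmannian, draw the first consequences, and exhibit the missing cubic. Section \ref{common} deals with products in which two different factors share a root, and leads to Borchardt's identity. In section \ref{coprime} we show that coprime factors occur only for $n\le2$. Section \ref{pencils} is devoted to the exceptional forms, and section \ref{final} gives the intersection. An appendix contains the computations for $d=6,7$.

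\section{Preliminaries and first results}\label{prelim}

We work over an algebraically closed field $K$ of characteristic zero. Elements of $S_m$ are written as polynomials of degree at most $m$ in $t$. All our constructions are $SL_2$-equivariant, so we may choose the coordinate $t$ freely. We write $t-a$ for the linear form vanishing at $a\in\PP^1$, and identify an effective divisor $D$ with its equation. For $W\subset S_m$, $W(-D)$ is the space of elements divisible by $D$.

Let $R=K[x_0,\dots,x_n]$ and identify $R_1$ with $S_n$ by $x_i\mapsto t^i$. Thus a linear form has \emph{roots} in $\PP^1$. For $F\in R_d$, $F(t)\in S_{nd}$ is obtained by substituting $x_i=t^i$. Multiplication by a binary form $Z$ on $R_1$ induces a map $F\mapsto Z*F$. Let $\tilde F(t_1,\dots,t_d)$ be the polarization of $F$, so that $\tilde F=\per(L_i(t_j))/d!$ if $F=L_1\cdots L_d$. The Wronskian isomorphism sends $f_1\wedge\dots\wedge f_d\in\bigwedge^dS_{n+d-1}$ to the $F\in R_d$ such that
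\begin{equation}\label{iso}
\det(f_i(t_j))=\prod_{i<j}(t_j-t_i)\cdot\tilde F(t_1,\dots,t_d).
\end{equation}
If $W=\langle f_1,\dots,f_d\rangle$ has dimension $d$, we write $F=F_W$ and $F\in\GG$. Equalities involving $F_W$ are understood up to a nonzero scalar. The corresponding point of $\GG(n-1,n+d-1)$ is $\Lambda=\PP(W^\perp)$. Since $F_{LS_{d-1}}=L^d$, this is the identification of \cite[Remark 2.3]{AB}.

We will use repeatedly the following form of the Pl\"ucker formula. The Wronskian of a $k$-dimensional space of rational sections of $\cO_{\PP^1}(m)$ is a nonzero rational section of $\cO_{\PP^1}(km-k(k-1))$. If the nonzero elements of the space have orders $\kappa_0<\dots<\kappa_{k-1}$ at a point, then the Wronskian has order $\sum(\kappa_i-i)$ there.

For $a\in\PP^1$, let $\partial_a$ be the derivation of $R$ with $\partial_aL=L(a)$ for $L\in R_1$. For $D=a_1+\dots+a_k$ put $\partial_D=\partial_{a_1}\cdots\partial_{a_k}$.

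\begin{lemma}\label{basic} Let $W\subset S_{n+d-1}$ have dimension $d$.
\begin{enumerate}
\item[(i)] $F_W(t)$ is the Wronskian of $W$, and $F_{ZW}=Z*F_W$.
\item[(ii)] If $\deg D=k\le d$, then $\partial_DF_W\ne0$ if and only if $\dim W(-D)=d-k$. In this case $\partial_DF_W=F_{W(-D)/D}$.
\item[(iii)] If $F_W=L_1\cdots L_d$, the base points of $W$ are the common roots of the $L_i$.
\item[(iv)] $Z*(L_1\cdots L_d)\in\GG$ if and only if $L_1\cdots L_d\in\GG$.
\end{enumerate}
\end{lemma}

\begin{proof} Part (i) is clear from \eqref{iso}. For (ii) it is enough, by induction, to take $D=a$. Applying $\partial_a$ amounts to setting $t_1=a$ in $\tilde F$. If $a$ is a base point, the determinant in \eqref{iso} then vanishes. Otherwise choose $f_2,\dots,f_d\in W(-a)$ and expand it along the first column.

For (iii), we have $\partial_aF_W=F_W\sum L_i(a)/L_i$. The reciprocals of nonproportional linear forms are linearly independent, so this vanishes exactly when all the $L_i(a)$ do. Part (iv) follows from (i) and (iii), removing one root of $Z$ at a time.
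\end{proof}

We call $L_1\cdots L_d$ \emph{primitive} if the $L_i$ have no common root. By (iv), it suffices to study primitive products.

\begin{lemma}\label{simple} If $F_W=L_1\cdots L_d$ is primitive, then every $L_i$ has $n$ distinct roots. If exactly $r$ of the $L_i$ vanish at $a$, the orders of $W$ at $a$ are the integers $0,1,\dots,d$ except $d-r$.
\end{lemma}

\begin{proof} Take $a=0$. Let $\mu$ be the partition formed by the orders of the $L_i$, and write the orders of $W$ as $\lambda_i+d-i$. The terms of lowest degree in \eqref{iso} show that the Schur polynomial $s_\lambda(t_1,\dots,t_d)$ is proportional to the monomial symmetric polynomial $m_\mu$. Hence $\lambda=\mu$, and $\lambda_d=0$ by primitivity. Now $m_\rho$ occurs in $s_\lambda$ for every partition $\rho$ with at most $d$ parts that is dominated by $\lambda$ (\cite[\S2.2]{Fu}). If $\lambda_1\ge2$, moving a unit from $\lambda_1$ to $\lambda_d$ gives such a $\rho\ne\lambda$. Thus $\lambda=(1^r,0^{d-r})$.
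\end{proof}

Let $F=L_1\cdots L_d$, and suppose that the number $s$ of factors not vanishing at $a$ is positive. Let $F_a$ be the product of the other factors, and put
$$M_a=\sum_{L_j(a)\ne0}\frac{L_j}{L_j(a)}\in R_1 .$$
Then $M_a(a)=s\ne0$ and, up to nonzero scalars, $\partial_a^sF=F_a$ and $\partial_a^{s-1}F=F_aM_a$. So both products are in $\GG$ if $F$ is.

\begin{lemma}\label{neighbour} Suppose that $F\in\GG$ and $s>0$. If $b\ne a$ is a root of a factor of $F_a$, then $M_a(b)=0$.
\end{lemma}

\begin{proof} Suppose that $M_a(b)\ne0$, and apply the same construction to $F_aM_a$ at the point $b$. We obtain $HM=F_{W'}$ for some $W'$. Here $H$ is a nonempty product of linear forms vanishing at both $a$ and $b$, while $M(b)\ne0$ and $M(a)=s/M_a(b)\neq0$. Both $\partial_aF_{W'}$ and $\partial_bF_{W'}$ are nonzero multiples of $H$. Writing $H=F_V$, we get
$$W'(-a)=(t-a)V,\qquad W'(-b)=(t-b)V.$$
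As $b$ is a base point of $V$, the first space is contained in the second, so they are equal. This is absurd, since their minimal orders at $a$ are different.
\end{proof}

We close the section with the first case not covered by \cite[Theorem 5.4]{AB}.

\begin{ex}\label{missing} Let $n=2$, $d=3$ and $W=\langle1-t^4,t,t^3\rangle$. This is the line $z_0-z_4=z_1=z_3=0$ of $\PP^4$. Its only nonzero Pl\"ucker coordinates are $p_{013}=1$ and $p_{134}=-1$. By \eqref{iso}, or by \cite[Example 2.4]{AB},
$$F_W=x_1(x_0-x_2)(x_0+x_2).$$
The factors $t$, $1-t^2$, $1+t^2$ are pairwise coprime. On the two varieties of \cite[Theorem 5.4]{AB} and on their closures, any two factors have a common root (see Remark \ref{geom}). So $F_W$ lies on neither. This point was lost in case 5 of \cite[Example 2.11]{AB}: the polynomial $x_1(\lambda x_0^2-(\lambda+1)x_1^2+x_2^2)$ found there does split when $\lambda=-1$.
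\end{ex}

\section{Borchardt's identity and the Grassmannian}\label{common}

In this section we fix a set $Y\subset\PP^1$ of $n+1$ points, with $\infty\notin Y$, and put $P=\prod_{y\in Y}(t-y)$. The forms $\ell_y=P/(t-y)$ are a basis of $R_1$, and $\partial_y$ is proportional to $\partial/\partial\ell_y$. For an effective divisor $\bm=\sum m_yy$ of degree $d$ supported on $Y$, we write $\ell^{\bm}=\prod\ell_y^{m_y}\in R_d$. The map
\begin{equation}\label{forms}
f\longmapsto\frac{f\,dt}{\prod_{y\in Y}(t-y)^{m_y+1}}
\end{equation}
identifies $S_{n+d-1}$ with $H^0(\Omega^1(\bm+Y))$. Let $W_{\bm}$ correspond to the differentials without residues. These are the $dg$ with $g\in H^0(\cO(\bm))$, so $\dim W_\bm=d$. The following is Borchardt's identity with repeated nodes, and we include a short proof.

\begin{propos}\label{borchardt} $F_{W_\bm}=\ell^\bm$.
\end{propos}

\begin{proof} Let $\mathbf k\ne\bm$ be another effective divisor of degree $d$ supported on $Y$. The function $g=\prod(t-y)^{k_y-m_y}$ is a nonconstant element of $H^0(\cO(\bm))$, and $\ord_y dg\ge k_y-m_y-1$. Hence $W_\bm(-\mathbf k)\ne0$. By Lemma \ref{basic}(ii), the monomial $\ell^{\mathbf k}$ does not occur in $F_{W_\bm}$.
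\end{proof}

\begin{lemma}\label{integrate} Let $a\in Y$ and $\bm=\bm'+a$, with $\bm'$ effective. If $\partial_aF_W=\ell^{\bm'}$ and $F_W(y)=0$ for all $y\in Y\setminus\{a\}$, then $F_W=\ell^\bm$.
\end{lemma}

\begin{proof} We regard $W$ as a space of differentials by \eqref{forms}. By Lemma \ref{basic}(ii) and Proposition \ref{borchardt}, $W(-a)$ is a hyperplane of $W$, and it consists of the $dg$ with $g\in H^0(\cO(\bm'))$.

Let $y\in Y\setminus\{a\}$. Since $F_W(y)=0$, there is a nonzero $\omega\in W(-d\cdot y)$, so that $\ord_y\omega\ge d-m_y-1\ge0$. Suppose that $\omega=dg$ with $g\in H^0(\cO(\bm'))$. Then $g$ is regular at $y$ and has at most $d-1-m_y$ poles, whereas $g-g(y)$ has a zero of order at least $d-m_y$. This is impossible. Thus $W=W(-a)\oplus\langle\omega\rangle$, and no element of $W$ has a residue at $y$. By the residue theorem there are no residues at $a$ either, so $W=W_\bm$.
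\end{proof}

\begin{propos}\label{shared} Let $F\in\GG$ be a primitive product of linear forms. If two nonproportional factors have a common root, then $F=\ell^\bm$ for some set $Y$ of $n+1$ points and some $\bm$ with support $Y$.
\end{propos}

\begin{proof} Let $a$ be the common root, and let $Y$ be the set of roots of the factors of $F_a$. It has at least $n+1$ elements by Lemma \ref{simple}. It has at most $n+1$ by Lemma \ref{neighbour}, because $M_a\neq0$ has degree $n$. Hence $F_a$ is a monomial in the $\ell_y$, involving at least two of them. In particular $F_a(y)=0$ for all $y\in Y$.

The forms $F,\partial_aF,\dots,\partial_a^sF=F_a$ are in $\GG$ and are divisible by $F_a$. By Lemma \ref{integrate} and descending induction, they are all monomials. Finally, a monomial $\ell^\bm$ is primitive only if every $m_y$ is positive.
\end{proof}

\section{Products with coprime factors}\label{coprime}

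We now turn to the remaining case. In this section $n\ge2$ and
$$F=F_W=L_1^{m_1}\cdots L_\nu^{m_\nu},\qquad \nu\ge2,$$
where the $L_i$ are pairwise coprime as binary forms.

\begin{lemma}\label{span} The forms $L_1,\dots,L_\nu$ span $R_1$.
\end{lemma}

\begin{proof} If $a,b$ are roots of $L_1$, then $M_a(b)\ne0$ exactly when $a=b$, by Lemma \ref{neighbour}. So $L_1$ and the $n$ forms $M_a$ are linearly independent.
\end{proof}

Fix a factor $L$, of multiplicity $r$, and a root $a$ of $L$. For $r\le j\le d$ put $W_j=W(-(d-j)a)$. By Lemma \ref{simple}, $W_j$ has dimension $j$, and for $j>r$ its minimal order at $a$ is $d-j$. After division by $(t-a)^{d-j}$, it corresponds to $\partial_a^{d-j}F$, which is divisible by $L^r$. For a root $b\ne a$ of $L$, let $j(b)$ be the least $j$ such that $b$ is not a base point of $W_j$, and put
$$h_b(t)=\frac{(\partial_bF)(t)}{F(t)}=\sum_i m_i\frac{L_i(b)}{L_i(t)}.$$

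\begin{lemma}\label{jumps} \begin{enumerate}
\item[(i)] $j(b)\ge r+2$ and $\ord_ah_b=j(b)-1$.
\item[(ii)] If $j(b)=3$, then $j(c)\ge6$ for every root $c\ne a,b$ of $L$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) The space $W_{r+1}$ corresponds to $L^rM_a$, all of whose factors vanish at $b$. So $j(b)\ge r+2$. The orders of $W(-b)$ at $a$ are those of $W$ except $d-j(b)$. Hence $(\partial_bF)(t)$, which is the Wronskian of $W(-b)/(t-b)$, has order
$$\binom d2+r-(d-j(b))-\binom{d-1}2=r+j(b)-1$$
at $a$, while $F(t)$ has order $r$.

(ii) Here $r=1$. Take $a=\infty$, $b=0$, $c=1$, and let $V_j=W_j/L(t)$. The elements of $V_j$ are rational functions with a pole of order at most $j$ at $\infty$ and at most simple poles at the other roots of $L$. We have $V_1=K$, and $V_2$ consists of polynomials by (i). If $y\ne\infty$ is a root of $L$, an element of $V_{j(y)}$ that is regular at $y$ lies in $V_{j(y)-1}$.

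Since $\partial_0L=\partial_1L=0$, the operator $\partial_0^k\partial_1^l$ kills every multiple of $L$ of degree $k+l$. By Lemma \ref{basic}(ii) we have, for $1\le k+l\le d$,
$$(k,l):\qquad\text{some nonzero }g\in V_{k+l}\text{ has }\ord_0g\ge k-1\text{ and }\ord_1g\ge l-1.$$
The function given by $(3,0)$ lies in $V_2$, so $V_2=\langle1,t^2\rangle$. If $j(1)=3$, then $(0,3)$ gives $(t-1)^2\in V_2$. If $j(1)=4$, then $(1,3)$ gives the same. Both are impossible, so $j(c)\ge5$ for every root $c\ne a,b$.

Therefore the elements of $V_4$ regular at $0$ form a three-dimensional space $V'\supset V_2$ of polynomials of degree at most $4$. By $(4,0)$, $V'$ contains a nonzero multiple of $t^3$, so no element of $V'$ has a linear term. Suppose that $j(1)=5$. The function given by $(2,3)$ then lies in $V'$, and must be a multiple of $t^2(t-1)^2$. So $V'=\langle1,t^2-1,t^2(t-1)^2\rangle$ has orders $0,1,2$ at the point $1$. But $(1,4)$ gives an element of $V'$ of order at least $3$ there.
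\end{proof}

\begin{propos}\label{plane} Under the assumptions of this section, $n=2$.
\end{propos}

\begin{proof} Consider the space of rational sections of $\cO_{\PP^1}(-n)$
$$\mathcal A=\Big\{\sum_im_i\frac{\theta(L_i)}{L_i(t)}\ \Big|\ \theta\in R_1^*\Big\}.$$
The $1/L_i(t)$ have disjoint poles, so $\dim\mathcal A=n+1$ by Lemma \ref{span}. Let $\kappa_0<\dots<\kappa_n$ be the orders of $\mathcal A$ at a root $a$ of a factor $L$. Then $\kappa_0\ge-1$ and $\kappa_1\ge0$. Moreover $\mathcal A$ contains the $n-1$ independent elements $h_b$, where $b\neq a$ runs over the roots of $L$.

If all the $h_b$ have order at least $3$, then $\kappa_i\ge i+1$ for $i\ge2$, and $\sum(\kappa_i-i)\ge n-3$. Otherwise, by Lemma \ref{jumps}, one of them has order $2$ and the others have order at least $5$. Then $\kappa_2\ge2$ and $\kappa_i\ge i+2$ for $i\ge3$, so $\sum(\kappa_i-i)\ge2(n-3)$. Thus, if $n\ge3$, the Wronskian of $\mathcal A$ is a nonzero regular section of a line bundle of negative degree, which is absurd.
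\end{proof}

\section{Pencils of binary forms and finite groups}\label{pencils}

\begin{defi} An \emph{exceptional form} is a ternary form $L_1^{m_1}\cdots L_\nu^{m_\nu}\in\GG$ such that $\nu\ge2$ and the binary quadrics $L_i$ are pairwise coprime.
\end{defi}

\begin{propos}\label{finite} In each degree $d$, the exceptional forms make up finitely many $PGL_2$-orbits.
\end{propos}

\begin{proof} Let $T\subset\PP(S_2)^d$ be the closed set of tuples $(L_1,\dots,L_d)$ whose product is in $\GG$. We use the $SL_2$-linearization $\cO(1,\dots,1)$. By the Hilbert--Mumford criterion \cite{MFK}, a tuple is semistable if and only if no root of $\prod L_i(t)$ has multiplicity greater than $d$.

In a semistable tuple of $T$, no $L_i$ is a square. For a primitive tuple this is Lemma \ref{simple}. If all the $L_j$ vanish at $a$ and one of them is a square, then $a$ has multiplicity greater than $d$.

Let $\langle\ ,\ \rangle$ be the polarization of the discriminant on $S_2$. The invariant functions
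$$\frac{\langle L_i,L_j\rangle^2}{\langle L_i,L_i\rangle\langle L_j,L_j\rangle}$$
are thus regular on $T^{ss}$. They descend to the projective scheme $T^{ss}/\!/SL_2$, so they take finitely many values. The factors of an exceptional form give a semistable tuple, and they span $S_2$ by Lemma \ref{span}. If we normalize $\langle L_i,L_i\rangle=1$, there are only finitely many possible Gram matrices. Each determines the tuple up to $O_3=\{\pm1\}\times PGL_2$.
\end{proof}

From now on in this section $n=2$ and $N=d+1$. We identify $S_N^*$ with $S_N$ by sending the evaluation at $y$ to $(t-y)^N$. Then $W^\perp$ becomes a pencil $\langle A,B\rangle\subset S_N$, which contains an $N$-th power if and only if $W$ has a base point. Write
$$A=\sum\binom Nia_it^i,\qquad B=\sum\binom Nib_it^i,\qquad v_i=(a_i,b_i),\qquad q_{ij}=a_ib_j-a_jb_i,$$
with $v_i=0$ for $i>N$, and put $J=AB'-A'B$.

\begin{lemma}\label{blocks} The form $F=F_W$ can be normalized so that $J=NF(t)$ and the coefficient of $x_0^{d-b-c}x_1^bx_2^c$ is
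\begin{equation}\label{coeff}
\binom db\binom{d-b}c\sum_{0\le s\le b/2}\left(\binom bs-\binom b{s-1}\right)q_{c+s,\,c+b+1-s}.
\end{equation}
In particular, $x_1^r$ divides $F$ if and only if $q_{ij}=0$ whenever $|i-j|\le r$.
\end{lemma}

\begin{proof} The form $F$ depends linearly on $A\wedge B$, so it suffices to take $A=(1+ut)^N$ and $B=(1+vt)^N$. Then $F=\gamma(u,v)L^d$, where $L=x_0+(u+v)x_1+uvx_2$ and $\gamma$ is a skew-symmetric polynomial. As $F$ has degree at most $N$ in $u$ and in $v$, we may normalize $\gamma=v-u$. Both formulas now follow by expanding, since $q_{ij}=u^iv^j-u^jv^i$. The last assertion follows from \eqref{coeff} by induction on $r$.
\end{proof}

\begin{propos}\label{groups} Let $G\subset PGL_2$ be a noncyclic group of order $N$. For $g\ne1$, let $L_g\in S_2$ vanish at the two fixed points of $g$. Then $F_G=\prod_{g\ne1}L_g$ is exceptional, and its pencil is that of the quotient map $\PP^1\to\PP^1/G$.
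\end{propos}

\begin{proof} Let $B/A$ be the quotient map, with $A,B$ coprime, and let $F$ correspond to $\langle A,B\rangle$. The stabilizer of a point is cyclic, so any two $L_g$ are proportional or coprime. They are not all proportional, because $G$ is not cyclic. Given $g$, choose the coordinate so that $L_g=t$, and let $e$ be the order of the stabilizer of $0$. Then $x_1$ occurs $e-1$ times in $F_G$. Moreover $A,B\in K[t^e]$, so $x_1^{e-1}$ divides $F$ by Lemma \ref{blocks}. Hence $F_G$ divides $F$, and they have the same degree.
\end{proof}

By Klein's classification \cite{Kl}, we obtain the dihedral forms $x_1^{k-1}(x_0^k-x_2^k)$ for $k\ge2$, and three more forms, of degrees $11$, $23$ and $59$. Example \ref{missing} is the case $k=2$. There is at least one exceptional form of a different kind.

\begin{ex}\label{sextic} For $A=1-7t^5$ and $B=7t^2+t^7$, the nonzero $q_{ij}$ with $i<j$ are $q_{02}=-q_{57}=1/3$, $q_{25}=1/9$ and $q_{07}=1$. By \eqref{coeff}, $F$ is twice
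$$F_{\rm ico}=x_1(x_0^5-x_2^5+x_1^5+5x_0x_1^3x_2+5x_0^2x_1x_2^2)=x_1\prod_{\zeta^5=1}(x_1+\zeta x_0-\zeta^{-1}x_2).$$
Since $F_{\rm ico}(t)=t(1+11t^5-t^{10})$ has twelve distinct roots, this sextic is exceptional. Its factors are the six axes of order five of the icosahedron, the classical six fundamental lines (see \cite{DFL}).
\end{ex}

We now want to recognize the forms $F_G$. Let $F=L_1^{m_1}\cdots L_\nu^{m_\nu}$ be exceptional. Fix a factor of multiplicity $r$, choose the coordinate so that it is $x_1=t$, and put $e=r+1<N$. By Lemma \ref{blocks},
\begin{equation}\label{near}
v_i\text{ and }v_j\text{ are linearly dependent whenever }|i-j|<e.
\end{equation}
Also $q_{0e}\ne0$, because $J$ has order exactly $r$ at $0$. Hence $v_1=\dots=v_{e-1}=0$, and $v_i$ is a multiple of $v_e$ for $e<i<2e$. So the pencil has a basis, which we call \emph{adapted}, of the form
$$A=1+O(t^{2e}),\qquad B=t^e+O(t^{e+1}).$$
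This applies at each zero of $J$. Therefore $\phi=B/A$ has degree $N$, and it has ramification index $m_i+1$ at both roots of $L_i$.

Consider the Hessian and its polarization,
$$H(\Phi)=N\Phi\Phi''-(N-1)\Phi'^2,\qquad H(A,B)=N(AB''+A''B)-2(N-1)A'B'.$$
They are covariants of order $2N-4$. Hence
$$\omega_A=\frac{H(A)}J\,dt,\qquad\omega_{AB}=\frac{H(A,B)}J\,dt,\qquad\omega_B=\frac{H(B)}J\,dt$$
are rational differentials that do not depend on the coordinate. Their span $\cH$ depends only on the pencil, and its elements are regular outside the zeros of $J$. In an adapted basis,
\begin{equation}\label{hess}
\begin{gathered}
H(A,B)=Ne(e-1)t^{e-2}+\cdots,\qquad H(B)=e(e-N)t^{2e-2}+\cdots,\\ H(A)=O(t^{2e-2}).
\end{gathered}
\end{equation}
Thus $\ord_0\omega_{AB}=-1$, $\ord_0\omega_B=e-1$ and $\ord_0\omega_A\ge e-1$. In particular $\dim\cH\ge2$.

\begin{propos}\label{galois} If $\dim\cH=2$, then $F=F_G$ for a noncyclic group $G$.
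\end{propos}

\begin{proof} We start with a local study in an adapted basis. Let $\cO_k$ denote the ring $K[[t^e]]+t^kK[[t]]$. By \eqref{hess}, $H(A)=cH(B)$ for a constant $c$. We have $c\ne0$, since $A$ is not an $N$-th power. Hence $a_{2e}\ne0$. So $v_e$ and $v_{2e}$ are independent, and \eqref{near} gives $v_i=0$ for $e<i<2e$. That is, $B\in t^e\cO_{e+1}$, and therefore $t^2H(A)=ct^2H(B)\in\cO_{3e+1}$.

If $j$ is the least exponent occurring in $A$ and not divisible by $e$, then $t^j$ occurs in $t^2H(A)$. So $a_i=0$ for $2e<i<3e$. As $a_{2e}\ne0$, \eqref{near} gives $v_i=0$ for these $i$. Thus $A\in\cO_{3e+1}$ and $B\in t^e\cO_{2e+1}$. It follows that both $\phi=B/A$ and $\psi=H(B)/H(A,B)$ belong to $t^e\cO_{2e+1}\subset\cO_{3e+1}$.

The span of the products of elements of the pencil with elements of $\cH$ is
$$A\,\omega_{AB}\cdot\langle1,\phi,\psi,\phi\psi\rangle .$$
It consists of rational sections of $\cO_{\PP^1}(N-2)$ and does not depend on our choices. Suppose that it has dimension four. Its orders at $0$ are then at least $-1$, $e-1$, $2e-1$, $3e-1$, so its Wronskian has order at least $6e-10\ge2r$. Summing over the zeros of $J$, we find at least $4d$ zeros and no poles. But the degree of this Wronskian is $4(N-2)-12=4d-16$. Hence $1,\phi,\psi,\phi\psi$ are linearly dependent, and $\psi\in K(\phi)$.

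The classical identity $B^2H(A)-AB\,H(A,B)+A^2H(B)=-(N-1)J^2$ can be written as
$$\phi^2\omega_A-\phi\,\omega_{AB}+\omega_B=-(N-1)\,d\phi .$$
The ratios of elements of $\cH$ lie in $K(\phi)$, so $\omega_{AB}=\phi^*\eta$ for a rational differential $\eta$. Let $y$ be any point of the fibre $\phi^{-1}(0)$, with ramification index $e_y\ge1$. The formula for $H(A,B)$ shows that $\omega_{AB}$ has residue $N(e_y-1)$ at $y$. This residue is also $e_y\,\mathrm{Res}_0\,\eta$. Hence $e_y$ does not depend on $y$.

Since our ramification point was arbitrary, the ramification index is constant on every fibre of $\phi$. By Abhyankar's lemma, the Galois closure of $\phi$ is unramified over the source $\PP^1$. So $\phi$ is a Galois cover, with some group $G$. It has at least four ramification points, so $G$ is not cyclic, and $F=F_G$ by Proposition \ref{groups}.
\end{proof}

\begin{propos}\label{bound} Let $F=L_1^{m_1}\cdots L_\nu^{m_\nu}$ be exceptional and not of the form $F_G$. Then $\nu\ge2d/3+2$. Moreover, there are at least twelve roots of simple factors such that $q_{25}\ne0$ when the root is placed at $0$ and the other root of its factor at $\infty$.
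\end{propos}

\begin{proof} By Proposition \ref{galois}, $\dim\cH=3$, so the Wronskian of $\cH$ has degree $-12$. At a root of $L_i$ the orders of $\cH$ are $-1$, $m_i$ and some $\kappa\ge m_i+1$. The Wronskian thus has order at least $2m_i-3$ there, and it is regular at all other points. Hence $2\sum(2m_i-3)\le-12$, which is the first assertion.

The poles of the Wronskian are simple, and they lie at roots of simple factors. So there are at least twelve of them. Take an adapted basis at a root of a simple factor, and suppose that $q_{25}=0$, that is, $a_5=0$. Since $q_{34}=0$, either $a_4=0$ or $b_3=0$. In both cases $H(A)-cH(B)=O(t^4)$ for a suitable $c$. Then $\kappa\ge3$, and the root is not a pole.
\end{proof}

\section{The Split variety and the Grassmannian}\label{final}

Let $n\ge2$ and $d\ge3$. We define three kinds of subvarieties of $\PP(R_d)$.
\begin{itemize}
\item $X_{n+d-1}$ is the set of products whose factors have a common divisor of degree $n-1$. Equivalently, $\mathrm{length}(\Lambda\cap\Sigma)\ge n-1$.
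\item For a partition $\mu=(m_0,\dots,m_k)$ of $d$ into positive parts, with $2\le k\le n$, $X_\mu$ is the closure of the set of forms $Z*\ell^\bm$. Here $Z\in S_{n-k}$ is nonzero and $\bm=\sum m_iy_i$, with $y_0,\dots,y_k$ distinct.
\item For an exceptional form $E$ of degree $d$, $X_E$ is the closure of the set of forms $Z*(gE)$, with $0\ne Z\in S_{n-2}$ and $g\in SL_2$.
\end{itemize}

\begin{theorem}\label{main} Let $n\ge2$ and $d\ge3$.
\begin{enumerate}
\item[(i)] Write a product of $d$ linear forms as $F=Z*F_0$, where $F_0$ is primitive and $k=n-\deg Z$. Then $F\in\GG(n-1,n+d-1)$ if and only if one of the following holds: $k\le1$; or $k\ge2$ and $F_0=\ell^\bm$, with $\bm$ supported on exactly $k+1$ points; or $k=2$ and $F_0$ is exceptional.
\item[(ii)] The decomposition into irreducible components is
$$\Split_d(\PP^n)\cap\GG(n-1,n+d-1)=X_{n+d-1}\cup\bigcup_\mu X_\mu\cup\bigcup_EX_E.$$
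Here $\mu$ runs over the partitions of $d$ with at least $3$ and at most $n+1$ parts, and $E$ runs over the finitely many orbits of exceptional forms of degree $d$. The first component has dimension $n+d-1$, and all the others have dimension $n+1$.
\item[(iii)] The exceptional forms with fewer than $2d/3+2$ distinct factors are exactly the $F_G$, for $G\subset PGL_2$ noncyclic of order $d+1$.
\item[(iv)] Up to $PGL_2$, the exceptional forms of degree at most $7$ are
$$x_1(x_0^2-x_2^2),\qquad x_1^2(x_0^3-x_2^3),\qquad F_{\rm ico},\qquad x_1^3(x_0^4-x_2^4).$$
\end{enumerate}
\end{theorem}

\begin{proof} (i) By Lemma \ref{basic}(iv) we may assume that $F=F_0$. If $k\le1$, the Grassmannian is the whole ambient space. If $k\ge2$, the listed forms are in $\GG$ by Proposition \ref{borchardt} and by definition. There are no others by Propositions \ref{shared} and \ref{plane}.

(ii) The equality follows from (i), and the union is finite by Proposition \ref{finite}. The classes of $Z$ and $F_0$ are determined by $F$. So the sets whose closures are the $X_\mu$ and the $X_E$ are irreducible, constructible, and disjoint from each other and from $X_{n+d-1}$. Their dimensions are $(n-k)+(k+1)$ and $(n-2)+3$ respectively; note that the stabilizer of $E$ is finite, as it permutes at least four points. In the same way, $X_{n+d-1}$ is irreducible of dimension $(n-1)+d>n+1$. Hence none of these varieties contains another.

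(iii) For noncyclic $G$, the quotient map has three branch points, hence $N+2$ ramification points by the Riemann--Hurwitz formula. So $F_G$ has $(d+3)/2<2d/3+2$ distinct factors. The converse is Proposition \ref{bound}.

(iv) For $d\le5$ we have $d<2d/3+2$, so (iii) applies. The degrees $6$ and $7$ are treated in the appendix.
\end{proof}

\begin{rem}\label{geom} If all $m_i>0$, the differentials $dt/(t-y_i)^j$ with $2\le j\le m_i+1$ are a basis of $W_\bm$. Hence the linear space corresponding to $Z*\ell^\bm$ is
$$\Lambda=\bigcap_{i=0}^k\Big\langle Z+\sum_{j\ne i}(m_j+1)y_j\Big\rangle,$$
the spans being taken on $\Sigma$. For $\mu=(1,1,1)$ we recover the variety called $X_{n+1}$ in \cite{AB}. Thus, for $d=3$, the intersection has exactly three components: the two found in \cite{AB}, and $X_E$ for $E=x_1(x_0^2-x_2^2)$.
\end{rem}

In the language of permanents we obtain the following.

\begin{corol}\label{converse} Let $g_1,\dots,g_d\in K(t)$ be nonzero and span a space of dimension at least four. Then $\prod_{i<j}(t_j-t_i)\,\per(g_i(t_j))$ equals $\det(f_i(t_j))$ for some $f_i\in K(t)$ if and only if
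$$g_i=\frac{c_i\,g}{t-y_i}\qquad(i=1,\dots,d)$$
for some $g\in K(t)$, $c_i\in K$ and $y_i\in\PP^1$. The $y_i$ need not be distinct, and $t-\infty$ stands for $1$.
\end{corol}

\begin{proof} Multiplying by a common factor, we may assume that the $g_i$ are polynomials without a common root, of maximal degree $n\ge3$. The determinant is nonzero, so the span of the $f_i$ is generated by its specializations in $t_2,\dots,t_d$. Hence $f_i\in S_{n+d-1}$, and Theorem \ref{main}(i) applies with $k=n$.
\end{proof}

The only point that Theorem \ref{main} leaves open is whether, for $d\ge8$, there are exceptional forms with at least $2d/3+2$ distinct factors. We have not been able to exclude them.

\begin{conj}\label{conj} Every exceptional form is an $F_G$ or is equivalent to $F_{\rm ico}$.
\end{conj}

\section{Appendix}

Here we finish the proof of Theorem \ref{main}(iv). Let $F$ be exceptional, of degree $6$ or $7$, and not of the form $F_G$. By Proposition \ref{bound}, all its factors are simple. Choose one of them to be $x_1$. Then $v_1=v_{N-1}=0$, $q_{02}\ne0$, $q_{N-2,N}\ne0$, and consecutive $v_i$ are linearly dependent. We set $x_0=1$, $x_1=x$, $x_2=z$ and write
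$$\frac{F}{d\,x_1}=\sum_kg_k(z)x^k=\beta\prod_{j=1}^{d-1}(z-z_j+\sigma_jx).$$
Differentiating along the line $z=z_j-\sigma_jx$, we get
$$g_1=\sigma_jg_0',\qquad 2g_2-2\sigma_jg_1'+\sigma_j^2g_0''=0\qquad\text{at }z_j.$$
Therefore $g_0$ divides
$$Q=g_0''g_1^2-2g_0'g_1g_1'+2g_2g_0'^2 .$$
This is clear when the $z_j$ are distinct, and follows in general by specialization.

\begin{propos} Every exceptional sextic is equivalent to $F_{\rm ico}$.
\end{propos}

\begin{proof} There is no noncyclic group of order $7$. So Proposition \ref{bound} gives $q_{25}\ne0$ for every factor. The vectors $v_3$ and $v_4$ are then multiples of the independent vectors $v_2$ and $v_5$, and one of them must vanish. Exchanging $0$ and $\infty$ if necessary, assume that $v_3=0$. By \eqref{coeff},
$$g_0=q_{02}+10q_{24}z^2+q_{57}z^5,\qquad g_1=15q_{25}z^2+\tfrac52q_{47}z^4,\qquad g_2=\tfrac{10}3q_{04}+20q_{24}z.$$

Suppose that $q_{24}\ne0$, and write $Q/z^2=g_0\sum_{i=0}^4c_iz^i$. Expanding $Q/z^2$, we find no terms in $z^8$ or $z^5$. The coefficients of $1$, $z^3$ and $z$ are nonzero multiples of $q_{04}q_{24}^2$, $q_{04}q_{24}q_{57}$ and $q_{24}^3$. Comparing the coefficients of $z^8,z^5,1,z^3,z$ in this order gives $c_3=0$, $c_0=0$, $q_{04}=0$, $c_1=0$ and $q_{24}=0$, a contradiction.

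Hence $v_4=0$, $g_0=q_{02}+q_{57}z^5$ and $\sigma_j=cz_j^{-2}$ for a constant $c$. The factors $t^2+cz_j^{-2}t-z_j$ are permuted, up to scalars, by $t\mapsto\zeta t$ with $\zeta^5=1$. Thus each of the six factors of $F$ is the axis of a symmetry of order five of $F$. The finite stabilizer of $F$ has six different subgroups of order five, so it is an icosahedral group, and $F$ is the product of its axes of order five. All icosahedral subgroups are conjugate, so there is at most one orbit, that of Example \ref{sextic}.
\end{proof}

\begin{propos} Every exceptional form of degree $7$ is of the form $F_G$.
\end{propos}

\begin{proof} Otherwise, twelve of the fourteen roots satisfy the condition of Proposition \ref{bound}, so we may choose a factor with $q_{25}\neq0$ and $q_{36}\ne0$. Then $v_4=0$. Rescaling $t$ and the basis, we may assume that $v_3=v_2$, $v_5=\tau v_6$ with $\tau\ne0$, and $q_{26}=1$. With $\alpha=q_{02}$ and $\beta=q_{68}$, formula \eqref{coeff} gives
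$$g_0=\alpha+20\tau z^3+\beta z^6,\qquad g_1=3\alpha+30\tau z^2+30z^3+3\tau\beta z^5,\qquad g_2=30(1+2\tau)z^2.$$
The coefficients of $z$ and $z^2$ in $g_3$ are $45\tau$ and $45$, and that of $z$ in $g_4$ is $6(4+5\tau)$. Write $g_0=\beta(z^3-s_1)(z^3-s_2)$.

Suppose first that $s_1=s_2=s$. Then $z^3-s$ divides $g_1$, which forces $\beta s=-10$ and $\tau=1$. So $g_1=3\beta(z^3-s)(z^2-s)$ and $g_2=-9\beta sz^2$. The two $\sigma_j$ belonging to a cube root $w$ of $s$ have sum $1-w$ and product $-w$, so they are $1$ and $-w$. The coefficient of $z^4$ in $g_2$ is then $\beta\sum_{i<j}\sigma_i\sigma_j=3\beta\ne0$, a contradiction.

Now let $s_1\ne s_2$. For $z_j^3=s_i$, the value $\sigma_j=g_1(z_j)/g_0'(z_j)$ has the form $\gamma_i-\delta_iz_j$. Hence
$$\sum_kg_kx^k=\beta\prod_{i=1,2}\big((z+\gamma_ix)^3-s_i(1+\delta_ix)^3\big).$$
For $0\le k,l\le2$, the coefficient of $z^{3-k}x^{k+l}$ is therefore $\binom3k\binom3lu_{kl}$, where
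$$u_{kl}=-\beta(s_2\gamma_1^k\delta_2^l+s_1\gamma_2^k\delta_1^l).$$
So each of the two matrices below is a sum of two matrices of rank at most one, and is singular. With $u=\frac{10}3(1+2\tau)$, they are
$$\begin{pmatrix}u_{00}&u_{10}&u_{01}\\u_{10}&u_{20}&u_{11}\\u_{01}&u_{11}&u_{02}\end{pmatrix}=\begin{pmatrix}20\tau&10\tau&10\\10\tau&0&u\\10&u&0\end{pmatrix},\qquad
(u_{kl})=\begin{pmatrix}20\tau&10&0\\10\tau&u&5\\0&5\tau&\frac23(4+5\tau)\end{pmatrix}.$$
The first determinant is $20\tau u(10-u)$, so $\tau=1$ or $\tau=-1/2$. The second is then $100$ or $-75$, a contradiction.
\end{proof}

\end{document}
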